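\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
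\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alt}{alt}

\begin{document}
\title{Topology of $GL(n,\mathbb H)$ representation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection Betti numbers of the moduli space of representations of a closed surface group in $GL(n,\HH)$ are determined, for all $n$ and all genera $g\ge2$, in terms of an explicit sum over partitions and the mixed Hodge numbers of the smooth twisted $GL(m,\C)$ character varieties. The intersection Euler characteristic is found in closed form. The proof uses Higgs bundles, counting over finite fields and vanishing cycles. The effect of the singularities is described by the Kazhdan--Lusztig polynomials of braid matroids.
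\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $X$ whose genus $g$ is at least $2$. This paper is about the space
\[
\mathcal R_n=\Hom^+(\pi_1X,GL(n,\HH))/GL(n,\HH)
\]
of reductive representations in the quaternionic linear group, the real form of $GL(2n,\C)$ also called $U^*(2n)$. Garc\'\i a-Prada and Oliveira \cite{GO} proved that $\mathcal R_n$ is connected. It is homeomorphic to a complex variety which is in general singular, so a natural invariant is its intersection cohomology. For $n=1$ this comes down to Kirwan's calculation for rank two vector bundles \cite{Ki}. We know of no calculation for $n\ge2$.

The use of Higgs bundles to find Betti numbers of representation spaces goes back to Hitchin \cite{Hi}, and Gothen \cite{Go} carried it out for the smooth moduli spaces of $U(2,1)$. The smooth case has since been settled in every rank for $GL(n,\C)$, by Schiffmann \cite{Sc} and Mellit \cite{Me1}, and for $U(p,q)$, by Mozgovoy and Schiffmann \cite{MS}. These results concern a central extension of $\pi_1X$. For $\pi_1X$ itself, Wentworth and Wilkin \cite{WW} studied the equivariant cohomology for $U(2,1)$, and Davison, Hennecart and Schlegel Mejia \cite{DHS} found the intersection cohomology for $GL(n,\C)$.

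Here we treat $\mathcal R_n$ for all $n$. There is a difficulty which does not occur for compact or complex groups: an orthogonal sum of distinct stable Higgs bundles has finitely many automorphisms, but its deformations are obstructed. As a result, the sheaf produced by the cohomological integrality theorem of \cite{BDIKP} does not push forward to the intersection complex. We show that the correction is universal. It is given by the equivariant $Z$-polynomials of braid matroids, which come from the Kazhdan--Lusztig theory of \cite{EPW,GPY,PXY}.

The result is Theorem~\ref{thm:main}. It is an identity between classes of Hodge modules on the moduli space, and it yields a formula for the intersection Poincar\'e polynomial. The polynomial for $n=g=2$ is written out in \eqref{eq:example}.

One ingredient of this formula is not known in closed form, namely the splitting of the Betti numbers of the twisted $GL(m,\C)$ character varieties, $m\le n$, according to weight modulo $4$. It is known for $m\le2$, and for all $m$ it is predicted by the conjecture of Hausel and Rodriguez-Villegas \cite{HRV}. We neither prove nor assume that conjecture. The Euler characteristic needs only the proved part of \cite{HRV}, and we obtain it explicitly for all $n$ and $g$ (Corollary~\ref{cor:euler}).

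Section~\ref{sec:back} fixes notation and explains the strategy. In Section~\ref{sec:count} we count Higgs bundles over finite fields, and in Section~\ref{sec:fibres} we study the reducible ones. Section~\ref{sec:dual} establishes a duality, and Section~\ref{sec:final} puts these results together.

\section{Higgs bundles and Hodge modules on the moduli space}\label{sec:back}

Choose a complex structure on $X$, with canonical bundle $K$, and put
\[
\gamma=g-1,\qquad v_n=4\gamma n^2,\qquad b_m=\gamma m^2+1.
\]
The \emph{dual} of a Higgs bundle $(E,\phi)$ will mean $\sigma(E,\phi)=(E^*,\phi^t)$. A \emph{quaternionic} Higgs bundle is a Higgs bundle of rank $2n$ with a symplectic form for which $\phi$ is self-adjoint. Thus $\phi\in H^0(\fp(E)\otimes K)$, where $\fp(E)\cong\Lambda^2E$ is the bundle of self-adjoint endomorphisms. It is called semistable if the underlying Higgs bundle is.

Let $p\colon\fM_n\to M_n$ be the map from the stack of semistable quaternionic Higgs bundles to its moduli space. Then $M_n$ is homeomorphic to $\mathcal R_n$ (see \cite{GO}). We shall see that it has pure dimension $v_n+1$. Let $p\colon\fN_m\to N_m$ be the corresponding map for ordinary Higgs bundles of rank $m$ and degree $0$, so that $\dim N_m=2b_m$.

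If $R$ is Simpson's scheme of framed Higgs bundles \cite{Si}, then $\fN_{2n}=[R/GL_{2n}]$ and $\fM_n=[R^\sigma/Sp_{2n}]$. By Luna's theorem \cite{Lu}, the map $M_n\to N_{2n}$ is finite. Hence the Hitchin map of $M_n$ is proper, and the direct sum maps and the maps
\[
\eta\colon N_m\to M_m,\qquad S\mapsto S\oplus\sigma S,
\]
are finite.

A stable Higgs bundle $S$ of degree $0$ and rank $r$ is of type $H$ or $R$ if it is self-dual by an alternating or a symmetric form respectively, and of type $C$ if it is not self-dual. Since $\sigma$ is anti-symplectic, those of types $H$ and $R$ depend on $b_r$ parameters. A polystable quaternionic Higgs bundle is determined by its underlying Higgs bundle. A summand of multiplicity $y$ contributes a factor $O_y$ to its automorphism group in type $H$, and $Sp_y$ in type $R$. In type $C$ it contributes, together with its dual, a factor $GL_y$.

We use monodromic mixed Hodge modules, as in \cite{DM}. Let $\mathsf K(M)$ be the product over $n\ge0$ of their Grothendieck groups on $M_n$, completed to allow sums in which the weights tend to $-\infty$. Direct sum makes it a $\lambda$-ring. We write $\Exp$ for the symmetric algebra, $\Log$ for its inverse, and square brackets for plethysm. Since direct sum is finite, these operations respect the grading by the weights of simple objects. The class $\LL=H^*_c(\A^1)$ has weight $2$. Verdier duality $\DD$ is defined on the classes which are finite for each $n$. It commutes with the $\lambda$-ring operations and reverses weights.

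We normalize $\IC_Y$ to be $\Q$, in degree $0$, on the smooth locus of $Y$. Its class has weight $\dim Y$, and $\DD\IC_Y=\LL^{-\dim Y}\IC_Y$. We wish to compare
\[
\cS=\sum_{n\ge0}\LL^{-v_n/2}p_!\Q_{\fM_n}
\qquad\text{and}\qquad
\cI=\sum_{n\ge1}\LL^{-v_n/2}\IC_{M_n}.
\]
Numerical information is extracted by the $\lambda$-ring homomorphism
\[
W(\cF)=\sum_{n,i,j}(-1)^i\dim\mathrm{Gr}^W_jH^i_c(M_n,\cF)\,t^jT^n .
\]
The Hitchin map is proper and scaling contracts its base, so $IH^*(M_n)$ is pure. Therefore
\[
W(\cI)=\sum_{n\ge1}t^{-v_n}IP_n(t)T^n,\qquad
IP_n(t)=\sum_i\dim IH^i_c(\mathcal R_n)(-t)^i .
\]

The strategy rests on the following remark. If a class $\cJ$ satisfies $\DD\cJ=\LL^{-1}\cJ$, then its weights are symmetric about $1$. If in addition it has no weights above $1$, it is equal to its part of weight $1$. We shall build such a class from $\cS$.

\section{Counting Higgs bundles: a hook formula}\label{sec:count}

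Write $a$ and $l$ for the arm and leg of a box of a partition $\lambda$, and $n(\lambda)$ for the sum of the legs. Following \cite{HRV}, define $\sH_m(z,w)$ by
\begin{equation}\label{eq:HRV}
\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}
\frac{(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})}
=\Exp\sum_{m\ge1}\frac{\sH_m(z,w)T^m}{(z^2-1)(1-w^2)} .
\end{equation}
We calculate $W(\cS)$ by counting over a field $\F_q$ of large characteristic. The \emph{mass} of a groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. The reduction to nilpotent endomorphisms is modelled on \cite{MS}. The use of $\PP^1$ with two marked points is Mellit's idea \cite{Me2}.

We recall three properties of the modified Macdonald polynomials $\widetilde H_\lambda[\bx;q_1,q_2]$ (see \cite[\S2]{Me2}). They satisfy $\widetilde H_\lambda[1]=1$. The function $\widetilde H_\lambda[(q_2-1)\bx]$ is a combination of monomial functions $m_\mu$ with $\mu\le\lambda$. Finally,
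\begin{equation}\label{eq:cauchy}
\sum_\lambda\frac{\widetilde H_\lambda[\bx]\widetilde H_\lambda[\by]}{w_\lambda(q_1,q_2)}
=\Exp\frac{\bx\by}{(q_1-1)(1-q_2)},
\end{equation}
where $w_\lambda=\prod(q_1^a-q_2^{l+1})(q_1^{a+1}-q_2^l)$. Put $Q_\mu[\bx;u]=\widetilde H_\mu[\bx;0,u]$ and $a_\mu(u)=w_\mu(0,u)$. Then $a_\mu(q)$ is the order of the centralizer in $GL_{|\mu|}(\F_q)$ of a nilpotent matrix of Jordan type $\mu$. In terms of Hall--Littlewood functions,
\begin{equation}\label{eq:HL}
Q_\mu[\bx;u]/a_\mu(u)=u^{-|\mu|-n(\mu)}P_\mu[\bx/(1-u^{-1});u^{-1}].
\end{equation}

A nilpotent self-adjoint operator on a symplectic space has Jordan blocks $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots$, and we call $\lambda$ its \emph{type}. Over any field of odd characteristic the type determines the operator up to isometry. The centralizer $Z_\lambda$ is an extension of a product of symplectic groups by a unipotent group, and $|Z_\lambda(\F_q)|=q^{|\lambda|}a_\lambda(q^2)$ (see \cite{BKS}). In particular $\dim Z_\lambda=3|\lambda|+4n(\lambda)$.

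\begin{lem}\label{lem:average}
Let $F$ be an isotropic subspace of a symplectic space over $\F_q$. Fix nilpotent operators of Jordan type $\nu$ on $F$ and of type $\mu$ on $F^\perp/F$. As $\theta$ runs over the self-adjoint operators which preserve $F$ and induce these two, the average of $Q_{\mathrm{type}(\theta)}[\bx;q^2]$ is $Q_\nu[\bx;q]\,Q_\mu[\bx;q^2]$.
\end{lem}

\begin{proof}
For a fixed $\theta$ of type $\lambda$, let $g^\lambda_{\nu\mu}$ be the number of invariant isotropic subspaces giving the types $\nu$ and $\mu$. Shen and Van Peski \cite{SV} prove that
\begin{multline*}
q^{|\nu|-n(\nu)}P_\nu[(1+q^{-1})\bx;q^{-1}]\;q^{-2n(\mu)}P_\mu[\bx;q^{-2}]\\
=\sum_\lambda g^\lambda_{\nu\mu}\,q^{-2n(\lambda)}P_\lambda[\bx;q^{-2}].
\end{multline*}
They work with alternating modules over rings of integers of $p$-adic fields. This covers our case, since $\F_q[\theta]/\theta^N$ is a quotient of such a ring. By \eqref{eq:HL} their identity reads
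\[
Q_\nu[\bx;q]\,Q_\mu[\bx;q^2]=\sum_\lambda
g^\lambda_{\nu\mu}\frac{q^{|\nu|}a_\nu(q)|Z_\mu(\F_q)|}{|Z_\lambda(\F_q)|}\,Q_\lambda[\bx;q^2].
\]
Let $u$ be the order of the unipotent radical of the stabilizer of $F$. There are $uq^{-|\nu|}$ operators $\theta$ as in the statement. Counting pairs $(\theta,F)$ in two ways shows that $g^\lambda_{\nu\mu}ua_\nu(q)|Z_\mu(\F_q)|/|Z_\lambda(\F_q)|$ of them have type $\lambda$. The right hand side is therefore the required average.
\end{proof}

\begin{prop}\label{prop:hook}
On a curve $X$ of any genus $g\ge0$ over $\F_q$, the mass of the symplectic bundles with a nilpotent self-adjoint endomorphism of generic type $\lambda$ is
\[
\Omega_\lambda(X)=q^{(g-1)\dim Z_\lambda}\prod_{\square\in\lambda}\zeta_X(a+2l+2).
\]
\end{prop}

\begin{proof}
Trivialize such an object over $k=\F_q(X)$ so that the endomorphism is a fixed constant matrix. The object becomes a collection of invariant self-dual lattices $\Lambda_v$, almost all standard, taken modulo $Z_\lambda(k)$. The group $Z_\lambda$ is unimodular. Giving each $Z_\lambda(\mathcal O_v)$ volume one, we get
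\[
\Omega_\lambda(X)=\mathrm{vol}\bigl(Z_\lambda(k)\backslash Z_\lambda(\A_k)\bigr)
\prod_v\ \sum_{\Lambda_v\bmod Z_\lambda(k_v)}\mathrm{vol}(\mathrm{Stab}\,\Lambda_v)^{-1}.
\]
The first factor is the mass of $Z_\lambda$-bundles. By Siegel's formula for symplectic groups, and Riemann--Roch for the unipotent radical, it is $q^{(g-1)\dim Z_\lambda}$ times a product of values $\zeta_X(2j)$. Thus
\begin{equation}\label{eq:eulerprod}
\Omega_\lambda(X)=q^{(g-1)\dim Z_\lambda}\prod_v\epsilon_\lambda(q_v),
\end{equation}
where $\epsilon_\lambda(q_v)\in[1,\infty]$ depends only on the order $q_v$ of the residue field.

Now take $X=\PP^1$, and weight each pair $(E,\theta)$ by
\[
Q_{\mathrm{type}\,\theta(0)}[\bx;q^2]\;Q_{\mathrm{type}\,\theta(\infty)}[\by;q^2].
\]
Write $E=F\oplus\mathcal O^{2m_0}\oplus F^*$ with $F=\bigoplus_{d>0}\mathcal O(d)^{m_d}$. Then $\theta$ is block triangular with constant nilpotent diagonal blocks. Its other entries are sections of line bundles of positive degree, so their values at $0$ and $\infty$ are independent and uniformly distributed. The number of choices for these entries, divided by the order of the unipotent radical of $\Aut E$, is
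\[
q^{h^0(\Lambda^2F)-h^0(\Sym^2F)}=q^{-\sum(2d+1)m_d}.
\]
By Lemma~\ref{lem:average}, and \eqref{eq:cauchy} with $q_1=0$, the total weighted mass is
\begin{equation}\label{eq:P1}
\Exp\Bigl(\frac{q^{-1}\bx\by}{q^2-1}+\sum_{d>0}\frac{q^{-2d-1}\bx\by}{q-1}\Bigr)
=\Exp\frac{\bx\by}{(q-1)(q^2-1)} .
\end{equation}
Taking $\bx=\by=1$ shows that $\Omega_\lambda(\PP^1)$ is finite.

The weights affect only two of the local factors. So \eqref{eq:P1} also equals $\sum_\lambda\Omega_\lambda(\PP^1)C_\lambda[\bx]C_\lambda[\by]$, where $C_\lambda$ is a convex combination of the $Q_\mu[\bx;q^2]$ with $\mu\le\lambda$. By \eqref{eq:cauchy} it equals $\sum_\lambda q^{-|\lambda|}\widetilde H_\lambda[\bx]\widetilde H_\lambda[\by]/w_\lambda$ at $(q_1,q_2)=(q^{-1},q^2)$ as well. After multiplying both alphabets by $q^2-1$, these are two triangular diagonalizations of one non-degenerate symmetric tensor, so they agree term by term. Setting $\bx=\by=1$ gives $\Omega_\lambda(\PP^1)=q^{-|\lambda|}/w_\lambda(q^{-1},q^2)$, which is the proposition for $\PP^1$.

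It remains to recover the local factors. For $r$ a power of $q$ put
\[
e(r)=\log\epsilon_\lambda(r)+\sum_\square\log(1-r^{-a-2l-2}).
\]
We have shown that $\sum_ve(r^{\deg v})=0$, the sum being over the closed points of $\PP^1_{\F_r}$. As $\epsilon_\lambda\ge1$, this implies $(r+1)\log\epsilon_\lambda(r)=O(r^{-1})$, so $s=\sup_r r^2|e(r)|$ is finite. Then
\[
(r+1)|e(r)|\le\sum_{d\ge2}\frac{r^d}{d}\,s\,r^{-2d}\le s\,r^{-2},
\]
which forces $s=0$. Now apply \eqref{eq:eulerprod}.
\end{proof}

\begin{prop}\label{prop:count}
We have
\[
W(\cS)=\Exp\Bigl(t^2\sum_{m\ge1}\frac{t^2\sH_m(t^{-1},t^2)-\sH_m(1,t)}{(1-t^2)(1-t^4)}\,T^m\Bigr).
\]
\end{prop}

\begin{proof}
Spread out and reduce to $\F_q$. Adams operations on point counts are given by field extension. Give a quaternionic Higgs bundle of rank $2n$ the weight $q^{-v_n/2}T^n$. We find the weighted mass of all of them, semistable or not, in two ways.

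By Serre duality, $h^0(\fp(E)\otimes K)=\gamma(2n^2-n)+h^0(\fp(E))$. So we may instead count pairs $(E,\theta)$ with $\theta\in H^0(\fp(E))$, with weight $q^{-\gamma n}T^n$. By Jordan decomposition, such a pair amounts to a nilpotent pair over the residue field of each closed point of $\A^1$, almost all of them zero. The mass is therefore
\[
\Exp\Bigl(q\Log\sum_\lambda q^{-\gamma|\lambda|}\Omega_\lambda(X)T^{|\lambda|}\Bigr).
\]

On the other hand, the Harder--Narasimhan filtration of $(E,\phi)$ is self-dual. If $(E,\phi)$ is unstable, its first step $F$ is isotropic, of rank $m$ and degree $d>0$ say, and $E'=F^\perp/F$ has smaller slopes. Given $F$ and $E'$, one rebuilds $E$ in two stages. These are governed by the complexes
\begin{equation}\label{eq:two}
\mathcal Hom(E',F)\to\mathcal Hom(E',F)\otimes K,\qquad \Sym^2F\to\Lambda^2F\otimes K,
\end{equation}
whose Euler characteristics are $-2\gamma m\rk E'$ and $2d-\gamma m^2$. Their second hypercohomology groups are dual to $\Hom(F,E')$ and to the alternating part of $\Hom(F,\sigma F)$, the morphisms being those of Higgs bundles. Both vanish. So adding $F$ multiplies the weighted mass by $q^{-\gamma m^2-2d}T^m/|\Aut F|$.

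By \cite{MS} and \cite{Me1}, the semistable Higgs bundles of a given slope, with weights $q^{-\gamma m^2}T^mz^d$, have mass $\Exp\sum qA_mT^mz^d/(q-1)$. The sum is over the $(m,d)$ of that slope, and $A_m$ is independent of $d$ with weight polynomial $\sH_m(1,t)$. Put $z=q^{-2}$ and multiply over the positive slopes. The mass of the semistable quaternionic Higgs bundles is then
\[
\Exp\Bigl(q\Log\sum_\lambda q^{-\gamma|\lambda|}\Omega_\lambda(X)T^{|\lambda|}
-\sum_m\frac{qA_mT^m}{(q-1)(q^2-1)}\Bigr).
\]
This holds over all finite extensions of $\F_q$, so by Deligne's theory of weights it holds for weight polynomials. By Proposition~\ref{prop:hook}, the term $q^{-\gamma|\lambda|}\Omega_\lambda(X)$ becomes the product in \eqref{eq:HRV} at $(z,w)=(t^{-1},t^2)$.
\end{proof}

\section{Reducible Higgs bundles: the fibres of the moduli map}\label{sec:fibres}

We return to $\C$. Stratify $M_n$ by the ranks, types and multiplicities of the stable summands. Call a stratum \emph{relevant} if its points have the form
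\begin{equation}\label{eq:relevant}
S_0\oplus\bigoplus_{i=1}^k(S_i\oplus\sigma S_i),\qquad k\ge0,
\end{equation}
with $S_0$ of type $H$ and all $2k+1$ summands distinct. A \emph{signed ordering} of such a point is an ordering of the $k$ pairs together with a choice of one member of each. The next lemma plays the part of virtual smallness in \cite{MR}. The method of estimation is adapted from Crawley-Boevey \cite{CB}.

\begin{lem}\label{lem:small}
Let $x$ lie in a stratum $\Sigma$ and let $\delta$ be the dimension of the stack $p^{-1}(x)$. Then $2\delta+\dim\Sigma\le v_n+1$, with equality exactly when $\Sigma$ is relevant. In that case the irreducible components of $p^{-1}(x)$ all have dimension $\delta$ and correspond to the signed orderings of $x$.
\end{lem}

\begin{proof}
We work in the abelian category of semistable Higgs bundles of degree $0$, and write $\hom=\dim\Hom$. Let $E$ lie over $x$. In the socle of $E$ choose a complement $C_0$ to the radical of the form. Then $E=C_0\perp E_0$, and the socle $F_1$ of $E_0$ is isotropic. In the same way write $F_j^\perp/F_j=C_j\perp E_j$, with $C_j$ polystable and the socle $F_{j+1}$ of $E_j$ isotropic, until $E_j=0$. For given $x$ there are finitely many possible sequences $(C_j,F_j)$.

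Let $\alt(F)$ be the dimension of the alternating part of $\Hom(F,\sigma F)$. The socle of $F_j^\perp/F_j$ is $C_j\oplus F_{j+1}$. By \eqref{eq:two}, passing from $F_j^\perp/F_j$ to $E_{j-1}$ therefore adds at most
\begin{multline*}
2\gamma\rk F_j\rk(C_j\oplus E_j)+\gamma(\rk F_j)^2\\
+\hom(F_j,C_j\oplus F_{j+1})+\alt(F_j)-\hom(F_j,F_j)
\end{multline*}
to the dimension of the stack. Each $C_j$ adds at most $-\dim\Aut C_j$, where automorphisms preserve the form. Expanding $v_n=\gamma(\rk E)^2$ shows that $v_n-2\delta\ge\Delta$ for one of the sequences, where
\begin{align*}
\Delta={}&2\sum_{j\ge1}\bigl(\gamma(\rk F_j)^2+\hom(F_j,F_j)-\alt(F_j)-\hom(F_j,C_j\oplus F_{j+1})\bigr)\\
&+\sum_{j\ge0}\bigl(\gamma(\rk C_j)^2+2\gamma\rk C_j\rk E_j+2\dim\Aut C_j\bigr).
\end{align*}

Set aside the terms $2\gamma\rk C_j\rk E_j$, and the cross terms in the squares between summands which are neither isomorphic nor dual. What remains is a sum of contributions $\Delta_S$, one for each stable summand $S$ of $x$ up to duality. Put $c=\gamma(\rk S)^2$. The contribution of $S$ to $\dim\Sigma$ is $c+1$ in types $H$ and $R$, and $2c+2$ in type $C$. Let $x_j$ and $y_j$ be the multiplicities of $S$ in $F_j$ and $C_j$. Note that $J(x)=2\sum(x_j^2-x_jx_{j+1})$ is at least $2$ unless all $x_j$ vanish.

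In types $H$ and $R$, with the upper signs for $H$,
\[
\Delta_S=J(x)+\sum_j\bigl((2c-1)x_j^2\mp x_j-2x_jy_j+(c+1)y_j^2\mp y_j\bigr).
\]
The $j$th term is at least $(2c-2)x_j^2\mp x_j+cy_j^2\mp y_j$. If some $x_j\ne0$, it follows that $\Delta_S\ge2c\mp1>c+1$, because $c\ge4$ in type $H$. If all $x_j=0$, then again $\Delta_S>c+1$, except when $S$ has type $H$ and multiplicity one. In that case $\Delta_S=c$.

In type $C$ let $x_j'$ be the multiplicity of $\sigma S$ in $F_j$, and put $s_j=x_j+x_j'$. Then
\[
\Delta_S=J(x)+J(x')+\sum_j\bigl(2cs_j^2-2x_jx_j'-2s_jy_j+(4c+2)y_j^2\bigr).
\]
If all $s_j=0$, this is at least $4c+2$. In general the $j$th term is $2c$ when $(s_j,y_j)=(1,0)$. For any other non-zero pair it is at least $(2c-1)s_j^2+4cy_j^2>2c$. Hence $\Delta_S\ge2c+2$, with equality only if $S$ has multiplicity one.

Suppose that $x$ has $h$ summands of type $H$ and multiplicity one. Any two of them contribute at least $8$ to the terms set aside. So $\Delta\ge\dim\Sigma-h+4h(h-1)\ge\dim\Sigma-1$, and equality requires $\Sigma$ to be relevant.

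Finally let $x$ be as in \eqref{eq:relevant}. Every $E$ over $x$ has an isotropic flag whose quotients form a signed ordering, and the ordering determines the flag. Since the summands are distinct, the complexes \eqref{eq:two} have no second hypercohomology. The objects with a given signed ordering therefore form an irreducible stack, of dimension $(v_n+1-\dim\Sigma)/2$. In its general member the consecutive extensions do not split, so that member has only one composition series. Different signed orderings thus give different components.
\end{proof}

The stack $\fM_n$ has dimension at least $v_n+1$ at each point, because its expected dimension is $v_n$ and the trace of the obstruction vanishes. Every stratum other than that of the stable Higgs bundles has dimension at most $v_n$, so by the lemma its preimage has dimension less than $v_n+1$. Hence the stable locus is dense, and $M_n$ has pure dimension $v_n+1$.

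Let $\cT$ be the tensor algebra, with respect to direct sum, on the Hodge module $\bigoplus_{m\ge1}\LL^{-b_m}\IC_{N_m}$.

\begin{prop}\label{prop:top}
The class $\cS$ has no weights above $1$, and its part of weight $1$ is $\cI\cdot\eta_*\cT$.
\end{prop}

\begin{proof}
A stratum $\Sigma$ contributes weights at most $2\delta+\dim\Sigma-v_n$ to $\cS$. By Lemma~\ref{lem:small} this is at most $1$. The part of weight $1$ is the sum of the intersection complexes of the local systems $\LL^{-v_n/2}R^{2\delta}p_!\Q$ on dense open subsets of the relevant strata. These local systems have bases indexed by the signed orderings. The signed orderings are also the fibres over these strata of the finite maps
\[
N_{m_1}\times\dots\times N_{m_k}\times M_{n'}\to M_n,\qquad n'\ge1 .
\]
A finite map takes an intersection complex to the intersection complex of its generic direct image, and the result follows.
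\end{proof}

\section{Vanishing cycles and duality}\label{sec:dual}

We now realize $\cS$ by vanishing cycles on a smooth stack. Fix $n_0$ and disregard all $n>n_0$. Choose a reduced divisor $D$, of degree $e>0$, such that $H^1(\End E\otimes K(D))=0$ for all $(E,\phi)$ in $\fN_m$ with $m\le2n_0$.

Let $\cU_n$ be the stack of triples $(E,\phi,\psi)$, where $(E,\phi)$ is a semistable quaternionic Higgs bundle twisted by $K(D)$ and $\psi\in\fp(E)|_D$. Let $\cV_m$ be the stack of such triples of rank $m$ and degree $0$ without a form. Since $\deg K(D)>2g-2$, both are smooth. Their dimensions are $u_n=v_n+2e(2n^2-n)$ and $2(\gamma+e)m^2$. Denote their moduli spaces by $U_n$ and $V_m$. Define
\[
f=\sum_{x\in D}\operatorname{tr}(\psi_x\operatorname{res}_x\phi)
\]
on $\cV_m$, and let $f$ be half of this on $\cU_n$. Then $f$ is additive and compatible with $\sigma$ and $\eta$. For a $\sigma$-equivariant sheaf $\cF$, let $(\eta_*\cF)^{(j)}$ denote the $(-1)^j$-eigenspace of $\sigma$.

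We use the integrality theorem of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP} in the following Verdier dual form. Let $p\colon\cU\to U$ be the good moduli space of a smooth quotient stack. Assume that the tangent space at each closed point is an orthogonal representation of the identity component of the stabilizer. Then
\begin{equation}\label{eq:BDIKP}
\LL^{-\frac12\dim\cU}p_!\Q\cong\bigoplus_\alpha
\bigl(\LL^{-\frac12\dim\cU_\alpha}g_{\alpha*}\IC_{U_\alpha}\otimes H^*_c(BA_\alpha)\otimes\mathrm{sgn}_\alpha\bigr)^{W_\alpha}.
\end{equation}
Here $\cU_\alpha$ runs, up to equivalence, over the components of the stacks of objects with a faithful action of a torus $A_\alpha$, for which the general point is closed and has finite stabilizer modulo $A_\alpha$. The map $g_\alpha\colon U_\alpha\to U$ is the induced map of moduli spaces, and $W_\alpha$ is the finite symmetry group of $(A_\alpha,\cU_\alpha)$. The character $\mathrm{sgn}_\alpha$ is the one by which $W_\alpha$ acts on the product of the positive weights of the tangent complex.

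\begin{lem}\label{lem:integral}
There is a self-dual class $\mathcal P$ on $\coprod U_n$, a sum of normalized intersection complexes, such that
\[
\sum_n\LL^{-u_n/2}p_!\Q_{\cU_n}
=\mathcal P\cdot\Exp\sum_{m\ge1,\ j\ge0}\LL^{-(\gamma+e)m^2-1-j}(\eta_*\IC_{V_m})^{(\gamma m+j)} .
\]
\end{lem}

\begin{proof}
For triples without a form, of ranks $r$ and $r'$, the group $\Ext^2$ vanishes and the Euler form is $-2(\gamma+e)rr'$. For a triple of rank $m$, the analogue of the second complex in \eqref{eq:two} has Euler characteristic $-\gamma m^2-em(m-1)$. These numbers depend only on the ranks, so the tangent spaces at closed points are self-dual. The only constituents which need not be orthogonal are the tensor products of the standard representations of an orthogonal and a symplectic factor. They occur with even multiplicity, so \eqref{eq:BDIKP} applies.

Decomposing into weight spaces shows that the $\cU_\alpha$ are components of the stacks $\cV_{m_1}\times\dots\times\cV_{m_k}\times\cU_{n'}$, with $A_\alpha=\mathbb G_m^k$. The group $W_\alpha$ permutes the factors of equal rank and dualizes each of them. By the Euler characteristics above, $\mathrm{sgn}_\alpha$ is trivial on permutations and equals $(-1)^{\gamma m}$ on the duality of a factor $\cV_m$. That duality acts by $(-1)^j$ on the summand $\LL^{-1-j}$ of $H^*_c(B\mathbb G_m)$. Summing over $\alpha$ gives the formula, with $\mathcal P$ the sum of the terms with $k=0$.
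\end{proof}

Let $\varphi_f$ be the vanishing cycle functor, normalized to be the identity when $f=0$. It commutes with duality and with $p_!$, and by the Thom--Sebastiani theorem it commutes with products and with $\Exp$ (see \cite{DM,BDIKP}). Differentiating $f$ and using Serre duality shows that its critical locus consists of the triples in which $\phi$ has no poles and $\psi$ extends, necessarily uniquely, to an endomorphism of $(E,\phi)$. Write $\pi$ for the map which forgets $\psi$, and $i$ for the inclusion $\psi=0$. Since $f$ is linear in $\psi$, dimensional reduction \cite[Theorem~A.1]{Da} gives
\begin{equation}\label{eq:dimred}
\pi_!\varphi_f(\LL^{-u_n/2}\Q_{\cU_n})=\LL^{-v_n/2}\Q_{\fM_n},
\end{equation}
and similarly for $\cV_m$.

For ordinary Higgs bundles the outcome is known \cite{KK,DHS}. The vanishing cycles of $\IC_{V_m}$ are supported on the locus $N_m\times\A^1$ where $\psi$ is scalar, and
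\begin{equation}\label{eq:BPS}
\varphi_f(\LL^{-(\gamma+e)m^2}\IC_{V_m})=\fg_m\boxtimes\Q_{\A^1},\qquad
\Sym\Bigl(\bigoplus_m\fg_m\Bigr)\cong\cT .
\end{equation}
Here $\fg_m$, the BPS sheaf, is a self-dual pure Hodge module of weight $0$. The first formula makes it $\sigma$-equivariant. We put
\[
\fg^1=\sum_m(\eta_*\fg_m)^{(\gamma m)},\qquad
\fg^0=\sum_m(\eta_*\fg_m)^{(\gamma m+1)},\qquad
\Gamma=\frac{\fg^1+\LL^{-1}\fg^0}{1-\LL^{-2}} .
\]
The classes $\fg^0$ and $\fg^1$ are self-dual of weight $0$.

In the quaternionic case $\psi$ need not be scalar on the support of $\varphi_f\mathcal P$. The following takes the place of \eqref{eq:BPS}.

\begin{prop}\label{prop:dual}
Define $B\in\mathsf K(M)$ by $\cS=\Exp(\LL B+\Gamma)$. Then $B$ is finite for each $n$, and $\DD B=\LL B$.
\end{prop}

\begin{proof}
Let $\Theta=\sum_n p_!\varphi_f(\LL^{-u_n/2}\Q_{\cU_n})$, so that $\pi_!\Theta=\cS$ by \eqref{eq:dimred}. We claim that
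\begin{equation}\label{eq:factor}
\pi_!\Theta=\Exp(\LL\Log i^*\Theta).
\end{equation}

At a critical point, $E$ is the orthogonal sum of the generalized eigenbundles $E_1,\dots,E_r$ of $\psi$. Consider the direct sum map $\prod\cU_{n_j}\to\cU_n$ at this point. For $j\ne k$, the operator $\operatorname{ad}\psi$ is invertible on $\mathcal Hom(E_j,E_k)|_D$. By the choice of $D$, the map is therefore unramified. Its normal space is the sum over $j<k$ of extensions of
\[
H^1(\mathcal Hom(E_j,E_k)(-D))\quad\text{by}\quad H^0(\mathcal Hom(E_j,E_k)\otimes K(D)).
\]
The symmetry group $\{\pm1\}^r$ splits off this normal space, orthogonally for the Hessian of $f$. The Hessian is non-degenerate on it, because the decomposition into eigenbundles persists in any infinitesimal deformation of a critical point. The spaces $H^0$ form a subbundle of half the rank. It is isotropic, as $f$ is linear in $\phi$, and it does not depend on the numbering of the $E_j$. So the normal quadratic bundle has an orientation invariant under renumbering.

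By Thom--Sebastiani, $\varphi_f(\LL^{-u_n/2}\Q)$ thus pulls back to the external product of the corresponding sheaves on the $\cU_{n_j}$, equivariantly for the symmetric group $\mathfrak S_r$. By the residue theorem, adding a scalar to $\psi$ does not change $f$. Stratifying by the number $r$ of eigenvalues gives
\[
\pi_!\Theta=\sum_{r\ge0}\bigl(H^*_c(\mathrm{Conf}_r\A^1)\otimes(i^*\Theta-1)^{\otimes r}\bigr)^{\mathfrak S_r}.
\]
This is \eqref{eq:factor}, by Getzler's formula for configuration spaces \cite{Ge}.

Now apply $\varphi_f$ to Lemma~\ref{lem:integral}, and put $\cF=\varphi_f\mathcal P$. Both $\pi_!$ and $i^*$ are homomorphisms of $\lambda$-rings, so \eqref{eq:BPS} gives
\[
\pi_!\Theta=\pi_!\cF\cdot\Exp\Gamma,\qquad i^*\Theta=i^*\cF\cdot\Exp(\LL^{-1}\Gamma).
\]
Together with \eqref{eq:factor}, this shows that $\pi_!\cF=\Exp(\LL B)$ and $i^*\cF=\Exp B$. In particular $B$ is finite for each $n$.

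The sheaf $\cF$ is self-dual. It is locally constant along the orbits of the scaling of $\psi$, which contracts its support onto $\psi=0$. Hence $\DD\pi_!\cF=\pi_*\cF=i^*\cF$, that is, $\DD(\LL B)=B$.
\end{proof}

We still have to identify $W(\fg^0)$ and $W(\fg^1)$. Let $\mathcal X_m$ be the twisted $GL(m,\C)$ character variety of degree one \cite{HRV}, which is smooth of dimension $2b_m$. For $\epsilon=0,1$ put
\[
G^\epsilon_m(t)=t^{-2b_m}\sum_i\ \sum_{k\equiv b_m+\epsilon\ (2)}\dim\mathrm{Gr}^W_{2k}H^i_c(\mathcal X_m)\,(-t)^i .
\]
By \cite{Me1} we have $G^0_m+G^1_m=\sH_m(1,t)$.

\begin{prop}\label{prop:parity}
We have $W(\fg^\epsilon)=\sum_mG^\epsilon_mT^m$.
\end{prop}

\begin{proof}
Apply \eqref{eq:BDIKP} to $\cV_m$ and to $[\cV_m/\sigma]$. All the signs are trivial, since the Euler form is even. After $\pi_!\varphi_f$, this identifies the class of $\Sym(\bigoplus\fg_m)$, with its two $\sigma$-eigenspaces, with the weight $0$ part of $\sum\LL^{-\gamma m^2}p_!\Q_{\fN_m}$. By \eqref{eq:BPS} that part is $\cT$, so it is determined on the strata of sums of distinct stable Higgs bundles. There, as in Section~\ref{sec:fibres}, it has a basis given by the components of the fibres of $p$. These correspond to the orderings of the summands, and duality reverses an ordering. So $\sigma$ acts on $\cT$ by acting on each factor and reversing their order.

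Let $I=\bigoplus_m\LL^{-b_m}IH^*_c(N_m)$, and let $L$ be the free Lie superalgebra on $I$. The symmetrization isomorphism from $\Sym L$ to the tensor algebra commutes with $\sigma$. By induction on the rank, $\bigoplus H^*_c(\fg_m)$ and $L$ therefore have the same $\sigma$-character. By \eqref{eq:BPS} they also have the same character when graded by the perverse degree $j$ of the Hitchin map, which we centre at $0$.

Chen \cite{Ch} has shown that every summand of the direct image of $\IC_{N_m}$ under the Hitchin map has full support. (This recent preprint is used only here.) On the Jacobian of a smooth spectral curve, $\sigma$ is inversion followed by a translation. So $\sigma$ acts by $(-1)^{j+b_m}$ on the part of $I$ of rank $m$ and perverse degree $j$. Reversal multiplies a bracket of length $k$ by $(-1)^{k-1}$, and $b_m\equiv\gamma m+1\pmod2$. Hence the same rule holds on all of $L$. It follows that $W(\fg^\epsilon)$ counts the part of $\bigoplus H^*_c(\fg_m)$ with $j\equiv\epsilon\pmod 2$.

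By \cite{KK}, the direct image of $\fg_m$ on the Hitchin base is that of the normalized constant sheaf on the moduli space of degree one. By the $P=W$ theorem \cite{MaS,HMMS}, perverse degree $j$ there corresponds to weight $2(b_m+j)$ on $\mathcal X_m$.
\end{proof}

\section{Poincar\'e polynomial and Euler characteristic}\label{sec:final}

Let $\mathsf P=\sum_{r\ge1}\mathsf P_r$ and $\mathsf Z=\sum_{r\ge1}\mathsf Z_r$, where $\mathsf P_r$ and $\mathsf Z_r$ are symmetric functions of degree $r$ with coefficients in $\mathbb Z[q]$. They are determined recursively by $\mathsf P_1=h_1$ and
\begin{equation}\label{eq:Z}
\begin{gathered}
\mathsf Z[\bx;q]=\mathsf P\Bigl[\frac{\Exp(q\bx)-1}{q};q\Bigr],\\
\mathsf Z_r[\bx;q]=q^{r-1}\mathsf Z_r[\bx;q^{-1}],\qquad
\deg_q\mathsf P_r<\frac{r-1}2\quad(r\ge2).
\end{gathered}
\end{equation}
These are the $\mathfrak S_r$-equivariant Kazhdan--Lusztig and $Z$-polynomials of the matroid of the complete graph on $r$ vertices \cite{GPY,PXY}. The first few are
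\[
\mathsf Z_1=h_1,\qquad\mathsf Z_2=(1+q)h_2,\qquad\mathsf Z_3=(1+q^2)h_3+qh_1h_2 .
\]

\begin{thm}\label{thm:main}
Let $g\ge2$. In $\mathsf K(M)$ we have
\begin{equation}\label{eq:sheaf}
\cI=\LL\,\Exp(-\fg^0)\;\mathsf Z[B;\LL].
\end{equation}
The intersection Poincar\'e polynomials of the spaces $\mathcal R_n$ are given by
\begin{equation}\label{eq:main}
\sum_{n\ge1}\frac{IP_n(t)}{t^{4(g-1)n^2+2}}\,T^n
=\Exp\Bigl(-\sum_{m\ge1}G^0_mT^m\Bigr)\;\mathsf Z\Bigl[\sum_{m\ge1}B_mT^m;\,t^2\Bigr],
\end{equation}
where $B_m$ is the Laurent polynomial
\[
B_m=\frac{t^2\bigl(\sH_m(t^{-1},t^2)-\sH_m(1,t)\bigr)}{(1-t^2)(1-t^4)}-\frac{G^1_m}{1+t^2}.
\]
\end{thm}

\begin{proof}
Put $\cJ=\LL\,\mathsf Z[B;\LL]$. By Proposition~\ref{prop:dual} and the symmetry in \eqref{eq:Z},
\[
\DD\,\mathsf Z_r[B;\LL]=\mathsf Z_r[\LL B;\LL^{-1}]=\LL\,\mathsf Z_r[B;\LL].
\]
Therefore $\DD\cJ=\LL^{-1}\cJ$.

Next put $\Psi=\Exp(\LL B)=\cS\Exp(-\Gamma)$. The class $\Gamma$ has no positive weights, and its part of weight $0$ is $\fg^1$. By \eqref{eq:BPS} we have $\eta_*\cT=\Exp(\fg^0+\fg^1)$. So Proposition~\ref{prop:top} shows that $\Psi-1$ has no weights above $1$, and that its part of weight $1$ is $\cI\Exp(\fg^0)$. By \eqref{eq:Z},
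\[
\cJ=(\Psi-1)+\sum_{r\ge2}\LL\,\mathsf P_r[\LL^{-1}(\Psi-1);\LL].
\]
The $r$th term of the sum has weights at most $2+2\deg_q\mathsf P_r-r$, which is less than $1$. By the remark at the end of Section~\ref{sec:back}, $\cJ=\cI\Exp(\fg^0)$. This is \eqref{eq:sheaf}.

To obtain \eqref{eq:main}, apply $W$. We have $t^2W(B)=\Log W(\cS)-W(\Gamma)$. Propositions~\ref{prop:count} and~\ref{prop:parity}, with $G^0_m=\sH_m(1,t)-G^1_m$, then give $W(B)=\sum B_mT^m$.
\end{proof}

The conjecture of \cite{HRV} asserts in particular that
\[
G^0_m-G^1_m=\sH_m(\sqrt{-1},-\sqrt{-1}\,t),
\]
and it is proved there for $m\le2$. Wherever it holds, \eqref{eq:main} involves nothing but the sum \eqref{eq:HRV} and the series $\mathsf Z$.

As an illustration take $g=2$. For $n=1$ we get $IP_1=t^4(1+t^2+t^4+t^6)$, in agreement with $M_1=\PP^3\times\C^2$. For $n=2$ the theorem reads
\[
IP_2=t^{18}\bigl(B_2+(1+t^2)h_2[B_1]-G^0_1B_1\bigr).
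\]
By Poincar\'e duality, $\sum_i\dim IH^i(\mathcal R_2)\,t^i$ is then
\begin{multline}\label{eq:example}
1+t^2+4t^3+2t^4+4t^5+10t^6+12t^7+11t^8+20t^9\\
+23t^{10}+24t^{11}+29t^{12}+28t^{13}+24t^{14}+24t^{15}+22t^{16}\\
+16t^{17}+11t^{18}+8t^{19}+4t^{20}+4t^{21}+t^{22}+t^{24}.
\end{multline}

At $t=1$ every ingredient of \eqref{eq:main} can be evaluated. Write $\chi_n=IP_n(1)$ for the intersection Euler characteristic of $\mathcal R_n$, and $\mu$ for the M\"obius function.

\begin{cor}\label{cor:euler}
Let $\vartheta(x)=\sum_{j\ge0}x^{j(j+1)/2}$ and
\[
\beta=-\sum_{k\ \mathrm{odd}}\frac{\mu(k)}k\log\vartheta\bigl((-4)^{g-1}T^k\bigr).
\]
Then $\beta\in\mathbb Z[[T]]$, and in this $\lambda$-ring
\[
\sum_{n\ge1}\chi_nT^n=\Exp(-2\beta)\;\mathsf Z[\beta;1].
\]
\end{cor}

\begin{proof}
At $(z,w)=(t^{-1},t^2)$, the factor of each box in \eqref{eq:HRV} vanishes to order $2g-2$ at $t=1$. Also $\sH_m(1,t)$ is divisible by the contribution $(1-t)^{2g}$ of the Jacobian. So the first term of $B_m$ vanishes at $t=1$, and $G^0_m(1)=-G^1_m(1)$. Putting $e_m=G^0_m(1)-G^1_m(1)$, we get $B_m(1)=e_m/4$ and $G^0_m(1)=e_m/2$.

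By \cite{HRV}, the $E$-polynomial of $\mathcal X_m$ is $y^{b_m}\sH_m(y^{-1/2},y^{1/2})$. Hence $e_m$ is the value of $\sH_m(y^{-1/2},y^{1/2})$ at $y=-1$. A box of hook length $h$ contributes $y^{\gamma(l-a)}(y^h-2+y^{-h})^\gamma$ to \eqref{eq:HRV}. At $y=1$ only the empty partition survives. At $y=-1$ only the partitions with no even hook survive. These are the staircases, and each contributes $(-4)^{\gamma|\lambda|}$.So only the odd Adams operations contribute to $\Log$ at $y=-1$. Since $(y^{-1}-1)(1-y)=-4$ there, we find $\sum e_mT^m=4\beta$. Now put $t=1$ in \eqref{eq:main}.
\end{proof}

For example, with $x=(-4)^{g-1}$ we have $\chi_1=-x$ and $\chi_2=-x-x^2/2$. In genus $2$ this gives $\chi_2=-4$, as does \eqref{eq:example}.

\end{document}
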